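\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\C{\mathscr{C}_p}
\def\fil{\mathscr{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\x{\mathbf{x}}
\def\bu{\mathbf{u}}
\def\ord{\mathrm{ord}}
\def\AH{\mathrm{AH}}
\def\Ehr{\mathrm{Ehr}}
\def\hat{\widehat}

\title{Dwork crystals at all levels and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beukers and Vlasenko split a Dwork crystal into its part of level $k$ and its $k$th formal derivatives, provided that $p$ is odd, $k<p$, and $k$ Hasse--Witt determinants are invertible. We show, for every prime and every level, that the splitting holds if and only if one determinant is invertible. For the full crystal of a Laurent polynomial in $n$ variables, the splitting at a single level $k>n/2$ implies the splitting at all levels, and this bound is sharp. We also settle their question whether the quotient by formal derivatives always has finite rank. It does over a discrete valuation ring, but not in general.
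\end{abstract}

\maketitle

\section{Introduction}
We start with the setting of the papers \cite{BV1} and \cite{BV3} of Beukers and Vlasenko. Fix a prime $p$ and a $p$-adically complete ring $R$ without $p$-torsion, together with a Frobenius lift $\sigma:R\to R$. Let $f=\sum f_\bu\x^\bu$ be a Laurent polynomial over $R$ in $\x=(x_1,\ldots,x_n)$, supported in a lattice polytope $\Delta$. Throughout, the $f_\bu$ generate the unit ideal. The functions $(m-1)!A/f^m$, with $m\ge1$ and $A$ supported in $m\Delta$, span a module whose completion is denoted by $\hat\Omega_f$. Other \emph{Dwork crystals} $M$ are obtained by restricting the numerators. The Cartier operator
\[
\C\Big(\sum a_\bu\x^\bu\Big)=\sum a_{p\bu}\x^\bu
\]
maps $M$ to the crystal $M^\sigma$ attached to $f^\sigma=\sum f_\bu^\sigma\x^\bu$. The generators with $m\le k$ span the \emph{part of level $k$}, written $M(k)$, and the module of \emph{$k$th formal derivatives} is
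\[
\fil_kM=\{\omega\in M\mid \C^s(\omega)\in p^{ks}M^{\sigma^s}\text{ for all }s\ge1\}.
\]
In determinantal form, the main theorem of \cite{BV3} reads as follows. The case $k=1$ goes back to \cite{BV1}.

\begin{theorem}[\cite{BV3}, Theorem 4.2 and Corollary 5.9]\label{old}
Let $p$ be odd and $k<p$. Suppose that $M(k)$ has an extended basis and that the Hasse--Witt determinants $hw^{(1)}(M),\ldots,hw^{(k)}(M)$ are units. Then
\begin{equation}\label{split}
M=M(k)\oplus\fil_kM.
\end{equation}
\end{theorem}

This theorem underlies the excellent Frobenius lifts of \cite{BV3} and the work \cite{BVi,BVz} on instanton numbers and $p$-adic zeta values. Recently Fu \cite{Fu} has applied it to rank two attractors, and Pineda Montoya \cite{PM} has given a proof of the truncation congruences conjectured in \cite{BV3}. As far as we know, its hypotheses have not been weakened.

Our first main result, Theorem \ref{main}, determines exactly when \eqref{split} holds. We define $hw^{(k)}(M)$ for every prime $p$ and every $k\ge1$, in agreement modulo $p$ with \cite{BV3} when $k<p$, and prove that
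\[
M=M(k)\oplus\fil_kM\quad\Longleftrightarrow\quad hw^{(k)}(M)\in R^\times .
\]
So the bound $k<p$ and the conditions at lower levels can be dropped, and the remaining condition is necessary. We keep the assumption of an extended basis. We also ask that the module of numerators be stable under $A(\x)\mapsto A^\sigma(\x^p)$. All examples in \cite{BV1,BV3} have this property, and in the range of Theorem \ref{old} the implication from right to left does not need it. When $p=2$ the $2$-adic completion is not preserved by $\C$, and we use a slightly larger completion.

The proof of Theorem \ref{old} rests on the inclusion $\C(M)\subset M^\sigma(k)+p^kM^\sigma$, which can already fail for $k=p$. We replace it by an exact description of $\C(M)$ modulo $p^k$, see Theorem \ref{image}.

Our second main result, Theorem \ref{all-levels}, compares the levels. Let $M=\hat\Omega_f$, where $\dim\Delta=n\ge1$ and some vertex coefficient of $f$ is a unit. We show that the splitting \eqref{split} at level $k$ implies it at all lower levels, and that
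\[
\text{\eqref{split} holds for one }k>n/2\quad\Longrightarrow\quad\text{\eqref{split} holds for all }k .
\]
For finite residue fields this happens precisely when the reductions of $f$ are $\Delta$-regular and ordinary. Note that regularity is a conclusion here. The bound $n/2$ is optimal for every $n\ge2$.

At the end of \cite[\S3]{BV3} the authors express the suspicion that $M/\fil_kM$ has finite rank without any Hasse--Witt condition. Our third result, Theorem \ref{finite}, confirms this when $R$ is a discrete valuation ring and disproves it in general. The counterexample is the Calabi--Yau crystal of $1-t(x+1/x)$ over the completion of $\Z_p[t]$.

Several ideas below have classical sources. For $F$-crystals of finite rank, a splitting at a single break point is the Newton--Hodge decomposition of Dwork and Katz \cite{Katz}. Theorem \ref{image} plays the role that Mazur's estimates \cite{Mazur} play in crystalline cohomology. The use of the Artin--Hasse exponential is due to Dwork \cite{Dwork}. The minors $d_k$ of Section \ref{sec:HW} are those by which Wan \cite{Wan} tests ordinarity, following Adolphson and Sperber \cite{AS}. The duality computation in Section \ref{sec:ord} is modelled on that of Danilov and Khovanskii \cite{DK} for Hodge numbers. Lemma \ref{singular} and Proposition \ref{nested} have analogues in the local theory of hypersurface singularities, see \cite{MP} and \cite{MW}.

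\section{Dwork crystals}\label{sec:crystals}
This section gives the definitions of \cite[\S2]{BV3} in a form that suits all $p$ and $k$.

Let $\cO_f$ be the $p$-adic completion of $R[\x^{\pm1},1/f]$. Since its coefficients generate the unit ideal, $f$ is not a zero divisor modulo any power of $p$. Hence a Laurent polynomial that lies in $p^e\cO_f$ is divisible by $p^e$. Put
\[
G=\big(f^\sigma(\x^p)-f(\x)^p\big)/p .
\]
Then $\cO_f=\cO_{f^\sigma(\x^p)}$, and $\C:\cO_f\to\cO_{f^\sigma}$ is determined by $\C(A/f^\sigma(\x^p)^m)=\C(A)/(f^\sigma)^m$.

A subset $\mu\subset\Delta$ is \emph{open} if its complement is a union of faces. In that case $m\mu+r\Delta\subset(m+r)\mu$ for $m\ge1$. For an $R$-module $L$ of Laurent polynomials, $L^\sigma$ is the span of the $A^\sigma$ with $A\in L$.

\begin{definition}
The module $L$ is \emph{$(\sigma,f)$-compatible} if all $L^{\sigma^s}$, $s\ge0$, are $p$-saturated in $R[\x^{\pm1}]$, and if $fL\subset L$ and $\C(L)\subset L^\sigma$. It is \emph{Frobenius stable} if moreover $A^\sigma(\x^p)\in L$ for all $A\in L$.
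\end{definition}

Both properties pass from $(L,f)$ to $(L^\sigma,f^\sigma)$. The module of all Laurent polynomials is Frobenius stable. So are the modules of admissible polynomials of \cite{BV3}, which are spanned by monomials $t^{\deg\bu}\x^\bu$ with $t^\sigma\in t^pR$, and their submodules of invariants under monomial substitutions.

Fix a compatible $L$ and an open $\mu$. For $m\ge1$ let $L_m$ consist of the elements of $L$ supported in $m\mu$, and put $L_0=0$. We write $L_m^\sigma$ for $(L^\sigma)_m$. We assume that all $L_m^{\sigma^s}$ are finitely generated, which is automatic for noetherian $R$. Let $\cL$ be the module of series $\sum_{m\ge1}A_my^m$ with $A_m\in L_m$, where for odd $p$ we require that $A_m\to0$ $p$-adically. Define
\[
\pi:\cL\to\cO_f,\qquad \pi\Big(\sum A_my^m\Big)=\sum(-1)^m(m-1)!\frac{A_m}{f^m}.
\]

\begin{definition}
The \emph{Dwork crystal} of $(f,L,\mu)$ is $M=\pi(\cL)$. We call it Frobenius stable if $L$ is. Its part $M(k)$ is the image of the polynomials of degree $\le k$ in $y$. When $L$ consists of all Laurent polynomials we write $M=\hat\Omega_f(\mu)$, and $\hat\Omega_f=\hat\Omega_f(\Delta)$.
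\end{definition}

The module $M$ is $p$-adically complete and has no $p$-torsion. The objects attached to $(f^\sigma,L^\sigma,\mu)$ are denoted by $\cL^\sigma$, $\pi^\sigma$, $M^\sigma$.

\begin{definition}
An \emph{extended basis} of $M(k)$ is a family
\[
\omega_i=(\ell_i-1)!\,b_i/f^{\ell_i},\qquad b_i\in L_{\ell_i},\quad 1\le\ell_i\le k,
\]
such that for all $\ell\le k$ and $s\ge0$ the $b_i^{\sigma^s}$ with $\ell_i=\ell$ form a basis of $L^{\sigma^s}_\ell/f^{\sigma^s}L^{\sigma^s}_{\ell-1}$.
\end{definition}

For $k<p$ this is the notion used in \cite[\S5]{BV3}. The two constructions given there work for every $k$. If $f_{\mathbf b}$ is a unit for a vertex $\mathbf b$, then division by $f$ gives a basis of $\hat\Omega_f(\mu)(k)$ with monomial numerators. For a Calabi--Yau crystal over $\Z_p[[t]]$ one takes the numerators $t^{\ell-1}\x^\bu$ with $\deg\bu=\ell-1$.

Write $\theta_0=y\,\partial/\partial y$ and $D_0=\theta_0+yf$.

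\begin{lemma}\label{independent}
The kernel of $\pi$ is $D_0\cL$. An extended basis generates $M(k)$, and it is linearly independent over $R/pR$ in $M/pM$.
\end{lemma}

\begin{proof}
Clearly $\pi D_0=0$. Let $\sum A_my^m\in\ker\pi$. Define $c_m\in L_m[1/p]$ by $c_0=0$ and $mc_m+fc_{m-1}=A_m$. By telescoping,
\[
(-1)^mm!\frac{c_m}{f^m}=\sum_{i\le m}\pi(A_iy^i)=-\sum_{i>m}(-1)^i(i-1)!\frac{A_i}{f^i}.
\]
Each factorial on the right is divisible by $m!$. So $c_m\in L_m$, and $c_m\to0$ if $A_m\to0$. This proves the first claim.

The $\omega_i$ generate $M(k)$ because $\pi(fAy^m)=-(m-1)\pi(Ay^{m-1})$ for $A\in L_{m-1}$. Suppose that $\sum r_i\omega_i\in pM$. Then some element $D_0(\sum c_my^m)$ of the kernel is congruent to $\sum r_ib_i(-y)^{\ell_i}$ modulo $p$. In particular $mc_m+fc_{m-1}\equiv0$ for $m>k$. Starting at a multiple of $p$ and descending, we find $c_k\equiv0$. Now suppose $c_\ell\equiv0$ with $1\le\ell\le k$. Then $\pm\sum_{\ell_i=\ell}r_ib_i\equiv fc_{\ell-1}$ modulo $pL_\ell$. Hence these $r_i$ are divisible by $p$, and so is $c_{\ell-1}$. Descending induction on $\ell$ finishes the proof.
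\end{proof}

For odd $p$ the first claim shows that $M$ is the $p$-adic completion of $\bigcup_kM(k)$. So it is the crystal of \cite{BV3}.

We next recall the formula for $\C$ from \cite[\S2]{BV3}. Write $m=pj-c$ with $0\le c<p$, and put $\gamma_m=(-1)^m\prod_{i<m,\,p\nmid i}i$. Then $(-1)^m(m-1)!=\gamma_mp^{j-1}(j-1)!$, and $\gamma_m\equiv1/c!\pmod p$ by Wilson's theorem. Expanding $f^{-m}=f^c(f^\sigma(\x^p)-pG)^{-j}$ gives
\begin{equation}\label{cartier}
\C\big(\pi(Ay^m)\big)=\gamma_m\sum_{r\ge0}\frac{p^{j+r-1}}{r!}\,(j+r-1)!\,\frac{\C(Af^cG^r)}{(f^\sigma)^{j+r}}.
\end{equation}
For $B\in L$ the polynomial $p^r\C(BG^r)$ is an integral combination of the $(f^\sigma)^{r-i}\C(Bf^{pi})$. By saturation,
\begin{equation}\label{BG}
\C(BG^r)\in L^\sigma .
\end{equation}
Thus for $A\in L_m$ the numerators in \eqref{cartier} lie in $L^\sigma_{j+r}$. It follows that $\C(M)\subset M^\sigma$, and more precisely
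\begin{equation}\label{weak}
\C(M)\subset M^\sigma(k)+p^{[k]}M^\sigma,\qquad [k]:=\min_{r\ge k}\ord_p(p^r/r!).
\end{equation}
For odd $p$ we have $[k]=k$ when $k<p$, and $[k]\to\infty$ as $k\to\infty$.

\section{The image of the Cartier operator}\label{sec:image}
In this section $M$ is Frobenius stable and $(\omega_i)$ is an extended basis of $M(k)$. The obstacle for $k\ge p$ is the denominator $r!$ in \eqref{cartier}. We collect these denominators in one factor which does not depend on $A$. Let $z$ be a new variable, and put
\[
U(z,\x)=\C(e^{zG})=\sum_{r\ge0}\frac{z^r}{r!}\C(G^r),\qquad E(z,\x)=\frac{e^{zG(\x)}}{U(z,\x^p)} .
\]
The coefficient of $z^r$ is supported in $r\Delta$ for $U$, and in $pr\Delta$ for $E$. Let $\theta_z=z\,\partial/\partial z$ and $\cN=\prod_{m\ge1}L^\sigma_mz^m$.

\begin{lemma}\label{integral}
The series $E$ and $\theta_zU/U$ have coefficients in $R[\x^{\pm1}]$. Multiplication by $\theta_zU/U$ preserves $\cN$, and $z^j\C(BE)\in\cN$ for all $B\in L_{pj}$.
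\end{lemma}

\begin{proof}
The Artin--Hasse exponential $\AH(X)=\exp(\sum_{i\ge0}X^{p^i}/p^i)$ has coefficients in $\Z_p$. Write $G=\sum G_\bu\x^\bu$ and $\Psi=\prod_\bu\AH(zG_\bu\x^\bu)$. Then
\[
\Psi=e^{zG}\,W(z,\x^p),\qquad W=\exp\Big(\sum_{i\ge1}\sum_\bu\frac{(zG_\bu)^{p^i}}{p^i}\x^{p^{i-1}\bu}\Big).
\]
Hence $UW=\C(\Psi)$, an integral series with constant term $1$. Therefore $E=\Psi/\C(\Psi)(z,\x^p)$ is integral. Since $\theta_zW/W$ is integral, so is $\theta_zU/U$.

Taking $B=A^\sigma(\x^p)$ with $A\in L$ in \eqref{BG}, we get
\begin{equation}\label{multiplier}
\C(G^r)L^\sigma\subset L^\sigma .
\end{equation}
So the coefficients of $U$ and of $U^{-1}$ multiply $L^\sigma[1/p]$ into itself. Also $\C(BE)=U^{-1}\C(Be^{zG})$. Thus the last two claims hold with $L^\sigma[1/p]$ in place of $L^\sigma$. They now follow from integrality and saturation.
\end{proof}

\begin{definition}\label{def-hw}
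Define polynomials $\Phi_m$, with $\Phi_m=0$ for $m<0$, by
\[
\Phi=\sum_m\Phi_m(\x)y^m=E(y^p,\x)\sum_{c=0}^{p-1}\frac{(yf)^c}{c!}.
\]
The \emph{$k$th Hasse--Witt matrix} $H$ has entries
\[
H_{ij}=\text{coefficient of $b_j^\sigma$ in }(-1)^{\ell_i}\C(b_i\Phi_{p\ell_j-\ell_i})\in L^\sigma_{\ell_j}/f^\sigma L^\sigma_{\ell_j-1},
\]
and $hw^{(k)}(M)=\det H$.
\end{definition}

This makes sense by Lemma \ref{integral}. Since $-\Phi_{p-1}\equiv f^{p-1}$, for $k=1$ we recover the classical Hasse--Witt matrix modulo $p$. The matrix attached to $M^\sigma$ is $H^\sigma$.

Consider the elements
\[
\eta_j=(\ell_j-1)!\,b_j^\sigma\,\C(f^{-p\ell_j})=\sum_{r\ge0}\frac{p^r}{r!}\,(\ell_j+r-1)!\,\frac{b_j^\sigma\C(G^r)}{(f^\sigma)^{\ell_j+r}}.
\]
They lie in $M^\sigma$ by \eqref{multiplier}. Since $p$ divides $p^r/r!$ for all $r\ge1$, also when $p=2$, we have
\begin{equation}\label{eta}
\eta_j\equiv\omega_j^\sigma\pmod{pM^\sigma}.
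\end{equation}

\begin{theorem}\label{image}
For every prime $p$ and every $k\ge1$,
\[
\C(M)+p^kM^\sigma=\sum_jp^{\ell_j-1}R\,\eta_j+p^kM^\sigma .
\]
Moreover, there is a matrix $H'\equiv H\pmod p$ such that
\begin{equation}\label{action}
\C(\omega_i)\equiv\sum_jH'_{ij}\,p^{\ell_j-1}\eta_j\pmod{p^kM^\sigma}.
\end{equation}
\end{theorem}

\begin{proof}
Define
\[
\Pi:\cN\to M^\sigma,\qquad \Pi(B)=\pi^\sigma\big(p^{-1}(UB)|_{z=-py}\big).
\]
This is well defined because $p^{-1}B(-py)\in\cL^\sigma$ and, by \eqref{multiplier}, multiplication by $U(-py,\x)$ preserves $\cL^\sigma$. We have $\Pi(b_j^\sigma z^{\ell_j})=p^{\ell_j-1}\eta_j$, and $\Pi$ sends series without terms of degree $\le k$ into $p^kM^\sigma$. The map $\pi^\sigma$ kills the image of $\theta_0+yf^\sigma=\theta_z-zf^\sigma/p$. Applying this to $UB$ and using Lemma \ref{integral}, we obtain
\begin{equation}\label{relation}
\Pi(zf^\sigma B)=p\,\Pi\Big(\theta_zB+\frac{\theta_zU}{U}B\Big)\in p\,\Pi(\cN).
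\end{equation}
Any $B\in\cN$ can be written as $\sum_jc_jb_j^\sigma z^{\ell_j}+zf^\sigma B'+O(z^{k+1})$ with $c_j\in R$ and $B'\in\cN$. By \eqref{relation},
\[
\Pi(B)\in\sum_jc_jp^{\ell_j-1}\eta_j+p\,\Pi(\cN)+p^kM^\sigma.
\]
After $k$ repetitions we get
\begin{equation}\label{reduce}
\Pi(B)\equiv\sum_jc_j'p^{\ell_j-1}\eta_j\pmod{p^kM^\sigma}\qquad\text{with }c_j'\equiv c_j\pmod p .
\end{equation}

For $m=pj-c$ as before, formula \eqref{cartier} says that
\[
\C\big(\pi(Ay^m)\big)=\Pi\big(\gamma_mz^j\C(Af^cE)\big).
\]
Summing over $m$ shows that $\C(M)\subset\Pi(\cN)$. With \eqref{reduce} this gives one inclusion. Since $\gamma_m\equiv1/c!$, the argument of $\Pi$ is congruent to $\sum_\ell\C(A\Phi_{p\ell-m})z^\ell$ modulo $p\cN$. This gives \eqref{action}. For the other inclusion, note that $(p\ell_j-1)!\,b_j^\sigma(\x^p)/f^{p\ell_j}$ lies in $M$, and that its Cartier image is a unit times $p^{\ell_j-1}\eta_j$.
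\end{proof}

\begin{remark}\label{agree}
Let $p$ be odd and $k<p$. By \eqref{cartier}, modulo $p^k$ the module $\C(M)$ lies in the span of the $p^{\ell_j-1}\omega_j^\sigma$. The determinant of \cite{BV3} is, modulo $p$, that of the coordinates of the $\C(\omega_i)$ with respect to these elements. In $p^{\ell_j-1}\eta_j$, a term with $r\ge1$ lies in $p^{\ell_j+r-1}M^\sigma(\ell_j+r)$ if $\ell_j+r\le k$, and in $p^kM^\sigma$ otherwise. So the passage from the $p^{\ell_j-1}\omega_j^\sigma$ to the $p^{\ell_j-1}\eta_j$ is unipotent modulo $p$, and the two determinants agree modulo $p$.
\end{remark}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{main}
Let $p$ be any prime and $k\ge1$. Let $M$ be a Frobenius stable Dwork crystal such that $M(k)$ has an extended basis. The following are equivalent:
\begin{itemize}
\item[(i)] $hw^{(k)}(M)\in R^\times$;
\item[(ii)] $M=M(k)\oplus\fil_kM$;
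\item[(iii)] $\C(M)\subset\C(M(k))+p^kM^\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eta} and Lemma \ref{independent}, a sum $\sum c_j\eta_j$ lies in $p^eM^\sigma$ only if all $c_j$ lie in $p^eR$.

It is clear that (ii) implies (iii). Assume (iii). By Theorem \ref{image} there is a matrix $X$ with
\[
p^{\ell_i-1}\eta_i\equiv\sum_lX_{il}\C(\omega_l)\equiv\sum_j(XH')_{ij}p^{\ell_j-1}\eta_j\pmod{p^kM^\sigma}.
\]
As $\ell_j\le k$, the matrix $XH'$ is the identity modulo $p$. This proves (i).

Now assume (i). Write $M_s=M^{\sigma^s}$, $P_s=M_s(k)$ and
\[
K_s=\{\omega\in M_s\mid\C(\omega)\in p^kM_{s+1}\}.
\]
Condition (i) holds for every $M_s$. So it suffices to prove Steps 1 and 2 for $s=0$.

\smallskip
{\bf Step 1}. We have $M_s=P_s+K_s$ and $p^{k-1}P_{s+1}\subset\C(P_s)+p^kM_{s+1}$.

Since $H'$ is invertible, \eqref{action} shows that $\C(P_0)+p^kM_1$ contains every $p^{\ell_j-1}\eta_j$. Hence it contains $\C(M_0)$, which is the first claim. By \eqref{eta} it also contains every $p^{k-1}\omega_j^\sigma$.

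\smallskip
{\bf Step 2}. Let $Q_s=(P_s+pM_s)\setminus pM_s$. For each $\omega\in Q_s$ there is an $e\le k-1$ with $\C(\omega)\in p^eQ_{s+1}$.

By Step 1 we can write $\omega=\sum r_i\omega_i+p\xi$ with $\xi\in K_0$, and not all $r_i$ are divisible by $p$. Then $\C(\omega)\equiv\sum c_jp^{\ell_j-1}\eta_j$ modulo $p^k$, where $c_j=\sum_ir_iH'_{ij}$. Not all $c_j$ are divisible by $p$. So the highest power $p^e$ dividing all $c_jp^{\ell_j-1}$ has $e\le k-1$. Modulo $p$, the element $p^{-e}\C(\omega)$ equals $\sum c_jp^{\ell_j-1-e}\omega_j^\sigma$, and this is non-zero.

\smallskip
{\bf Step 3}. We have $P_0\cap\fil_kM=\{0\}$.

A non-zero $\omega\in P_0$ lies in $p^cQ_0$ for some $c$. By Step 2, $\C^s(\omega)$ is not divisible by $p^{c+(k-1)s+1}$. For $s>c$ it is therefore not divisible by $p^{ks}$.

\smallskip
{\bf Step 4}. We have $M=P_0+\fil_kM$.

We claim that for any sequence $w_s\in M_s$, $s\ge1$, the system
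\begin{equation}\label{system}
\C(v_s)-p^kv_{s+1}=p^kw_{s+1}\qquad(s\ge0)
\end{equation}
has a solution with $v_0\in P_0$ and $v_s\in M_s$. The system is linear and the modules are complete. By successive approximation it is enough to solve it modulo $p^{k+1}$. Step 1 gives
\[
p^kM_{s+1}\subset\C(pP_s)+p^kK_{s+1}+p^{k+1}M_{s+1}.
\]
Put $\xi_0=0$. Given $\xi_s\in K_s$, we can thus choose $a_s\in P_s$ and $\xi_{s+1}\in K_{s+1}$ with
\[
\C(pa_s)-p^k\xi_{s+1}\equiv p^kw_{s+1}-\C(\xi_s)\pmod{p^{k+1}M_{s+1}}.
\]
Then $v_s=\xi_s+pa_s$ is a solution modulo $p^{k+1}$, and the claim follows.

By Step 1 it remains to decompose an element $\omega\in K_0$. Solve \eqref{system} with $p^kw_1=\C(\omega)$ and $w_s=0$ for $s\ge2$. Then $\C^s(v_0-\omega)=p^{ks}v_s$ for all $s\ge1$. Hence $\omega-v_0\in\fil_kM$.
\end{proof}

\begin{remark}
For odd $p$ and $k<p$, the proof that (i) implies (ii) works with $\omega_j^\sigma$ in place of $\eta_j$ and the determinant of \cite{BV3}, see Remark \ref{agree}. Frobenius stability is then not used. So $hw^{(1)},\ldots,hw^{(k-1)}$ can be dropped from Theorem \ref{old} without that assumption.
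\end{remark}

As a consequence, the supercongruences of \cite[Proposition 5.11]{BV3} for the Cartier matrix extend to all levels.

\begin{corollary}\label{congruences}
Assume the conditions of Theorem \ref{main}, and define $\Lambda$ by $\C(\omega_i)\equiv\sum_j\Lambda_{ij}\omega_j^\sigma$ modulo $\fil_kM^\sigma$. Expand the $\omega_i$ at a vertex of $\Delta$ whose coefficient is a unit, and let $\mathbf a_\bu$ be the vector of their coefficients at $\x^\bu$. Then for all $\bu$ and all $s\ge1$,
\[
\mathbf a_{p^s\bu}\equiv\Lambda\,\sigma(\mathbf a_{p^{s-1}\bu})\pmod{p^{k(s-1)+[k]}}.
\]
\end{corollary}

\begin{proof}
By \eqref{weak} and the splitting of $M^\sigma$, the difference $\C(\omega_i)-\sum_j\Lambda_{ij}\omega_j^\sigma$ lies in $p^{[k]}\fil_kM^\sigma$. Apply $\C^{s-1}$ and take the coefficient of $\x^\bu$.
\end{proof}

\section{Hasse--Witt matrices}\label{sec:HW}
In this section and the next, $M=\hat\Omega_f(\mu)$ and $\dim\Delta=n\ge1$. We first express $hw^{(k)}$ modulo $p$ in terms of $f$ modulo $p$.

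Let $f$ have coefficients in an $\F_p$-algebra, with $f^\sigma=\sum f_\bu^p\x^\bu$. Let $\cS$ be the ring of series $\sum_{m\ge0}A_my^m$ with $A_m$ supported in $m\Delta$. Put $\theta_i=x_i\,\partial/\partial x_i$ for $1\le i\le n$, and $D_i=\theta_i+\theta_i(yf)$ for $0\le i\le n$. Let $\psi$ send $y^{pm}\x^{p\bu}$ to $z^m\x^\bu$ and all other monomials to $0$. Dwork's operator is
\[
T(a)=\psi(\Theta a),\qquad\Theta=\prod_\bu\AH(f_\bu y\x^\bu)\in\cS.
\]
In characteristic $p$ we have
\begin{equation}\label{logder}
\theta_i\Theta=\Theta\sum_{s\ge0}\big(\theta_i(yf)\big)^{p^s}\qquad(0\le i\le n).
\end{equation}
Write the part with $s\ge1$ of this sum as $\beta_i(y^p,\x^p)$. Since $\psi\theta_i=0$, we get
\begin{equation}\label{commute}
T(D_ia)=-\beta_i(z,\x)\,T(a).
\end{equation}
The $\beta_i$ are divisible by $z$, and $\beta_0$ is $zf^\sigma$ times a unit.

Let $V_k$ be the module of sums $\sum_{m=1}^kA_my^m$ with $A_m$ supported in $m\mu$. Let $W_k$ be the same module in the variable $z$. Applying $T$ and discarding degrees above $k$ gives a map $T_k:V_k\to W_k$. Its determinant in the monomial bases is denoted by $d_k(\mu)$, and $d_0(\mu)=1$. It is a universal polynomial over $\F_p$ in the $f_\bu$. By \eqref{commute}, $T_k$ induces a map
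\[
\overline T_k:V_k/D_0V_{k-1}\longrightarrow W_k/zf^\sigma W_{k-1}.
\]
Over a field and for $f\ne0$, the maps $D_0:V_{k-1}\to V_k$ and $\beta_0:W_{k-1}\to W_k$ are injective, and $T_kD_0=-\beta_0T_{k-1}$. Therefore
\begin{equation}\label{recursion}
d_k(\mu)\ne0\quad\Longleftrightarrow\quad d_{k-1}(\mu)\ne0\text{ and $\overline T_k$ is bijective.}
\end{equation}

\begin{proposition}\label{compare}
Given an extended basis, $hw^{(k)}(\hat\Omega_f(\mu))$ modulo $p$ is the determinant of $\overline T_k$ over $R/pR$ in the bases $b_i(-y)^{\ell_i}$ and $b_j^\sigma z^{\ell_j}$.
\end{proposition}

\begin{proof}
By Definition \ref{def-hw}, $H$ is obtained in the same way from $a\mapsto\psi(\Phi a)$. We compare $\Phi$ and $\Theta$ in the quotient of $\cS$ by $(yf)^p=y^pf^\sigma(\x^p)$. This ring is graded by the exponents modulo $p$. Let $I$ be the set of its elements which are series in $y^p,\x^p$ without constant term.

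In this ring the logarithmic derivative of $\sum_{c<p}(yf)^c/c!$ under $\theta_i$ is $\theta_i(yf)(1+(yf)^{p-1})$. The logarithmic derivative of $E(y^p,\x)$ is $0$ for $i=0$. For $i\ge1$, by the definitions of $E$ and $G$, it lies in
\[
y^p\theta_iG+I=-y^pf^{p-1}\theta_if+I .
\]
So $\theta_i\Phi/\Phi\in\theta_i(yf)+I$ for all $i$. By \eqref{logder}, the quotient $X=\Phi/\Theta$ satisfies $\theta_iX=\nu_iX$ with $\nu_i\in I$. The component $X_{\mathbf c}$ of degree $\mathbf c\in\F_p^{n+1}$ then satisfies $(c_i-\nu_i)X_{\mathbf c}=0$. If $c_i\ne0$ then $c_i-\nu_i$ is a unit, so $X_{\mathbf c}=0$ for $\mathbf c\ne\mathbf 0$.

Thus $X=\Xi(y^p,\x^p)$ with $\Xi=1+O(z)$, and $\psi(\Phi a)=\Xi\,T(a)$ in $W_k/zf^\sigma W_{k-1}$. Multiplication by $\Xi$ is unitriangular, so the determinants agree.
\end{proof}

For the rest of this section $\mu=\Delta$, and $f\ne0$ has coefficients in an algebraically closed field $\kappa$ of characteristic $p$. For a face $\tau$ of $\Delta$, possibly $\Delta$ itself, and $a\in\cS$, let $a_\tau$ be the part of $a$ formed by the $y^m\x^\bu$ with $\bu\in m\tau$. The map $a\mapsto a_\tau$ is a ring homomorphism and commutes with $\psi$. Similarly $f_\tau=\sum_{\bu\in\tau}f_\bu\x^\bu$.

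\begin{lemma}\label{singular}
Let $w_1,\ldots,w_n$ be local parameters at a point $\xi\in(\kappa^\times)^n$. Suppose that $f_\tau\in(w_1,\ldots,w_c)^2$ for some face $\tau$ and some $c$ with $0\le c<2k$. Then $\overline T_k$ is not surjective.
\end{lemma}

\begin{proof}
For a Laurent polynomial $B$, the value $\C(B)(\xi^p)$ depends only on the class of $B$ in
\[
\mathcal A=\kappa[\x^{\pm1}]/(x_i^p-\xi_i^p)_i=\kappa[w_1,\ldots,w_n]/(w_i^p)_i .
\]
Let $J=(w_1,\ldots,w_c)\subset\mathcal A$. The $p$th powers of $f_\tau$ and of the $\theta_if_\tau$ vanish in $\mathcal A$. So in $\mathcal A[[y]]$ formula \eqref{logder} gives $\theta_0\Theta_\tau=yf_\tau\Theta_\tau$, and $\partial\Theta_\tau=y(\partial f_\tau)\Theta_\tau$ for every $\kappa$-derivation $\partial$ of $\mathcal A$. The first equation shows that $\Theta_\tau(y,\xi)=\epsilon(y^p)$ for some $\epsilon\in1+z\kappa[[z]]$. Write $\Theta_\tau=\epsilon(y^p)\sum h_my^m$. Then $h_0=1$, and for $m\ge1$
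\[
h_m(\xi)=0,\qquad\frac{\partial h_m}{\partial w_j}=h_{m-1}\frac{\partial f_\tau}{\partial w_j}.
\]
We show by induction that $h_m\in J^{2m}$. The right-hand side lies in $J^{2m-1}$ if $j\le c$, and in $J^{2m}$ if $j>c$. Every monomial of $h_m$ contains some $w_j$ with an exponent between $1$ and $p-1$, so it survives $\partial/\partial w_j$. As the powers of $J$ are monomial ideals, this monomial lies in $J^{2m}$.

Since $J^{c(p-1)+1}=0$ and $c<2k$, we get $h_m=0$ for $m\ge k(p-1)$. For $a\in V_k$ the product $a_\tau\sum h_my^m$ therefore has degree less than $pk$ in $y$. So the linear form
\[
B\longmapsto\text{coefficient of $z^k$ in }\epsilon(z)^{-1}B_\tau(z,\xi^p)
\]
on $W_k$ vanishes on the image of $T_k$. It vanishes on $zf^\sigma W_{k-1}$ because $f^\sigma_\tau(\xi^p)=f_\tau(\xi)^p=0$. It does not vanish on $z^k\x^{k\mathbf v}$ for a vertex $\mathbf v$ of $\tau$.
\end{proof}

One calls $f$ \emph{$\Delta$-regular} if for no face $\tau$ the polynomials $f_\tau,\theta_1f_\tau,\ldots,\theta_nf_\tau$ have a common zero in $(\kappa^\times)^n$.

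\begin{corollary}\label{regular}
If $\overline T_k$ is bijective, then $f$ is squarefree and its Newton polytope is $\Delta$. If moreover $k>n/2$, then $f$ is $\Delta$-regular.
\end{corollary}

\begin{proof}
Apply Lemma \ref{singular} with $c=0$ at a vertex, with $c=1$ at a smooth point of the zero set of a repeated irreducible factor, and with $c=n$.
\end{proof}

\begin{proposition}\label{nested}
If $\overline T_k$ is bijective and $k\ge2$, then $\overline T_{k-1}$ is bijective. Consequently, for all $k\ge1$, the map $\overline T_k$ is bijective if and only if $d_k(\Delta)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\overline T_{k-1}$ kills a non-zero class. Represent it by $v\in V_{k-1}$ of minimal degree $m$, with leading term $Ay^m$. By \eqref{commute}, $\overline T_k$ kills $D_iv$ for each $i$. Hence $D_iv\in D_0V_{k-1}$. The operator $D_0$ raises degrees by exactly one. Comparing coefficients of $y^{m+1}$, we find that $f$ divides $A\,\theta_if$ for $i=1,\ldots,n$.

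As $f$ is squarefree, none of its irreducible factors divides all $\theta_if$. So $A=fB$. As $f$ has Newton polytope $\Delta$, the polynomial $B$ is supported in $(m-1)\Delta$. If $m\ge2$, then $v-D_0(By^{m-1})$ is a representative of smaller degree, a contradiction. If $m=1$, then $B$ is a non-zero constant and $v=D_0(B)$. Now \eqref{commute} gives $T(v)=-Bzf^\sigma+O(z^2)$. Elements of $zf^\sigma W_{k-2}$ have no linear term, so $\overline T_{k-1}$ does not kill $v$. This is again a contradiction.

The last statement follows from \eqref{recursion}.
\end{proof}

\section{Ordinary hypersurfaces}\label{sec:ord}
The goal of this section is the following comparison between the levels.

\begin{theorem}\label{all-levels}
Let $p$ be any prime. Suppose that $\dim\Delta=n\ge1$ and that some vertex coefficient of $f$ is a unit in $R$. Let $M=\hat\Omega_f$.
\begin{itemize}
\item[(i)] If \eqref{split} holds for $M$ at level $k$, then it holds for every $\hat\Omega_f(\mu)$ at every level $\ell\le k$.
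\item[(ii)] If moreover $k>n/2$, then it holds for every $\hat\Omega_f(\mu)$ at every level $\ell\ge1$.
\item[(iii)] Let $k>n/2$, and suppose that $R/\mathfrak m$ is finite for all maximal ideals $\mathfrak m$. Then \eqref{split} holds for $M$ if and only if $f$ is $\Delta$-regular and ordinary modulo every $\mathfrak m$.
\end{itemize}
\end{theorem}

We first work with $f\ne0$ over $\F_q$, where $q=p^a$. For a face $\tau$ let $Z_\tau\subset\mathbb G_m^n$ be the zero set of $f_\tau$. We need Dwork's trace formula in the following form, see \cite{Dwork,AS,Wan}. Replace the $f_\bu$ by their Teichm\"uller lifts. Let $\mathbf T$ be the matrix of $B\mapsto\psi(\Theta_\tau B)$ on the monomials $y^m\x^\bu$ with $m\ge0$ and $\bu\in m\tau$, where the rows are indexed by the target. Let $\varpi$ be a zero of $\sum X^{p^i}/p^i$ of order $1/(p-1)$. Put $\mathbf A=\mathrm{diag}(\varpi^{(p-1)m})\mathbf T$ and $\alpha_\tau=\mathbf A^{\sigma^{a-1}}\cdots\mathbf A^\sigma\mathbf A$, where $\sigma$ fixes $\varpi$. Then $\det(1-X\alpha_\tau)$ is entire, and
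\begin{equation}\label{trace}
(q^r-1)^{n+1}\,\mathrm{Tr}(\alpha_\tau^r)=q^r\,\#Z_\tau(\F_{q^r})-(q^r-1)^n\qquad(r\ge1).
\end{equation}

We record slopes by generating series. If $\#Y(\F_{q^r})=\sum\pm\lambda^r$ for all $r$, put $[Y]=\sum\pm t^{\ord_q\lambda}$. This is additive and multiplicative in the variety $Y$. By Poincar\'e duality, $[Y](t)=t^d[Y](1/t)$ when $Y$ is smooth and proper of pure dimension $d$. Put
\[
P_\tau=\sum_\lambda t^{\ord_q\lambda},\qquad \Ehr_\tau=\sum_{m\ge0}\#(m\tau\cap\Z^n)\,t^m,\qquad\delta_\tau=P_\tau-\Ehr_\tau,
\]
where $\lambda$ runs over the reciprocal zeros of $\det(1-X\alpha_\tau)$. By \eqref{trace},
\begin{equation}\label{slopes}
(t-1)^{n+1}P_\tau=t\,[Z_\tau]-(t-1)^n .
\end{equation}
For $\Delta$-regular $f$, the series $(1-t)^{n+1}P_\Delta$ lists the slopes of the $L$-function of the exponential sums of $yf$, and $(1-t)^{n+1}\Ehr_\Delta$ lists the slopes of its Hodge polygon. Thus $f$ is \emph{ordinary} in the sense of \cite{Wan} precisely when $\delta_\Delta=0$. The next lemma is standard, and we include the proof.

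\begin{lemma}\label{polygon}
We have $d_k(\Delta)\ne0$ if and only if all exponents in $\delta_\Delta$ are at least $k+1$.
\end{lemma}

\begin{proof}
Let $m_1\le m_2\le\cdots$ be the $y$-degrees of the monomials. By the Cauchy--Binet formula, the coefficient of $X^h$ in $\det(1-X\alpha_\Delta)$ is
\[
\pm\sum\prod_{i=0}^{a-1}\det\big(\mathbf A^{\sigma^i}_{J_{i+1},J_i}\big),
\]
summed over sets $J_0,\ldots,J_{a-1}$ of $h$ monomials, with $J_a=J_0$. So its $q$-order is at least $m_1+\cdots+m_h$. Let $h$ be the number of monomials of degree $\le\ell$. Then the bound can be attained only by the term in which all $J_i$ consist of these monomials. The corresponding minor of $\mathbf T$ reduces to $d_\ell(\Delta)$, because the row of the monomial $1$ is $(1,0,0,\ldots)$.

Hence the Newton polygon lies above the polygon with slopes $m_i$, and it passes through the vertex between the slopes $\ell$ and $\ell+1$ exactly when $d_\ell(\Delta)\ne0$. The condition on $\delta_\Delta$ says that this happens for all $\ell\le k$. By \eqref{recursion} this means $d_k(\Delta)\ne0$.
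\end{proof}

\begin{lemma}\label{reciprocity}
If $f$ is $\Delta$-regular, then, as rational functions in a root of $t$,
\[
(-1)^{n+1}\delta_\Delta(1/t)=\sum_\tau(-1)^{n-\dim\tau}\delta_\tau(t).
\]
The sum runs over the non-empty faces.
\end{lemma}

\begin{proof}
Choose a smooth complete fan refining the normal fan of $\Delta$. For a cone $\rho$ in it, let $\tau(\rho)$ be the face whose normal cone is the smallest one containing $\rho$. By regularity, the closure of $Z_\Delta$ meets all orbits of the toric variety transversally. Let $Y_\rho$ and $\overline Y_\rho$ be its intersections with the orbit of $\rho$ and with the closure of that orbit. Then $(t-1)^{\dim\rho}[Y_\rho]=[Z_{\tau(\rho)}]$, and $\overline Y_\rho$ is empty or smooth and proper of pure dimension $n-1-\dim\rho$.

All cones are simplicial and $[\overline Y_\rho]=\sum_{\rho'\supset\rho}[Y_{\rho'}]$. Hence $[Z_\Delta]=\sum_\rho(-1)^{\dim\rho}[\overline Y_\rho]$, and duality gives
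\[
t^{n-1}[Z_\Delta](1/t)=\sum_\rho(-t)^{\dim\rho}[\overline Y_\rho]=\sum_\rho(1-t)^{\dim\rho}[Y_\rho]=\sum_\tau(-1)^{n-\dim\tau}[Z_\tau].
\]
The last step uses that $\sum_{\tau(\rho)=\tau}(-1)^{\dim\rho}=(-1)^{n-\dim\tau}$, the Euler characteristic with compact support of an open cone. Now substitute \eqref{slopes} and use $\sum_\tau(-1)^{\dim\tau}=1$. We get
\[
(-1)^{n+1}P_\Delta(1/t)=\sum_\tau(-1)^{n-\dim\tau}(P_\tau-1).
\]
The same identity holds for $\Ehr$. Indeed, both sides then equal $\sum_{m\ge1}\#(m\Delta^\circ\cap\Z^n)t^m$, the left by Ehrhart--Macdonald reciprocity \cite{Mac} and the right by inclusion and exclusion. Subtracting the two identities proves the lemma.
\end{proof}

\begin{proposition}\label{ordinary}
Let $f\ne0$ be defined over $\F_q$ and let $k>n/2$. Then $d_k(\Delta)\ne0$ if and only if $f$ is $\Delta$-regular and ordinary. In that case $d_\ell(\Delta)\ne0$ for all $\ell$.
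\end{proposition}

\begin{proof}
If $\delta_\Delta=0$, then all $d_\ell(\Delta)$ are non-zero by Lemma \ref{polygon}. Conversely, let $d_k(\Delta)\ne0$. Then $f$ is $\Delta$-regular by \eqref{recursion} and Corollary \ref{regular}. We prove $\delta_\Delta=0$ by induction on $n$.

For a vertex $\tau$ the set $Z_\tau$ is empty, so $P_\tau=1/(1-t)=\Ehr_\tau$. Let $\tau$ be a proper face of positive dimension. The map $T_k$ of the pair $(f_\tau,\tau)$ is a quotient of that of $(f,\Delta)$, so it is bijective. A monomial change of the variables $y,\x$ turns $f_\tau$ into a polynomial in $\dim\tau$ variables without changing $T_k$ or $\delta_\tau$. By induction $\delta_\tau=0$.

By \eqref{slopes}, $Q=(1-t)^{n+1}\delta_\Delta$ is a finite combination of powers of $t$. Lemma \ref{reciprocity} now gives $Q(t)=t^{n+1}Q(1/t)$. By Lemma \ref{polygon} all exponents in $Q$ are at least $k+1$. By the symmetry they are at most $n-k$. Hence $Q=0$.
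\end{proof}

\begin{proof}[Proof of Theorem \ref{all-levels}]
Extended bases exist at all levels, and every maximal ideal $\mathfrak m$ of $R$ contains $p$. By Theorem \ref{main} and Proposition \ref{compare}, the crystal $\hat\Omega_f(\mu)$ splits at level $\ell$ if and only if the map $\overline T_\ell$ for $\mu$ is bijective over every $R/\mathfrak m$. For $\mu=\Delta$ this means $d_\ell(\Delta)\ne0$ in every $R/\mathfrak m$, by Proposition \ref{nested}. So (iii) follows from Proposition \ref{ordinary}.

The map $T_k$ for $\mu$ is a restriction of the one for $\Delta$. Hence $d_k(\Delta)\ne0$ implies $d_k(\mu)\ne0$, and (i) follows from \eqref{recursion}.

For (ii), suppose that $d_k(\Delta)\ne0$ and $d_\ell(\Delta)=0$ in some $R/\mathfrak m$. These conditions, and the non-vanishing of a vertex coefficient, are given by polynomials over $\F_p$ in the $f_\bu$. By the Nullstellensatz they can also be met over a finite field. This contradicts Proposition \ref{ordinary}. So $M$ splits at all levels, and we conclude by (i).
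\end{proof}

\section{The rank of $M/\fil_k$}\label{sec:finite}
We now drop all Hasse--Witt conditions, as well as Frobenius stability. As in \cite{BV3}, the prime $p$ is odd.

\begin{theorem}\label{finite}
Let $k\ge1$.
\begin{itemize}
\item[(i)] If $R$ is a discrete valuation ring, then $M/\fil_kM$ is finitely generated for every Dwork crystal $M$.
\item[(ii)] Let $R$ be the $p$-adic completion of $\Z_p[t]$ with $t^\sigma=t^p$, and let $f=1-t(x+1/x)$. Let $M$ be any Dwork crystal of $f$ with $1\in L$ and $0\in\mu$, for instance $\hat\Omega_f$ or the Calabi--Yau crystal. Then $M/\fil_kM$ contains infinitely many $R$-linearly independent elements.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\varpi$ be a uniformizer. Since $\sigma(p)=p$, the element $\sigma(\varpi)$ is a uniformizer too. As $\sigma(\varpi)\equiv\varpi^p\pmod p$, it follows that $p$ is a uniformizer. So base change along $\sigma$ is exact and preserves lengths. The modules $L_m/fL_{m-1}$ are torsion free, so there are extended bases at all levels. Hence $M$ is the completion of a free module, and $M^\sigma$ with its Cartier operator is the completed base change of $M$.

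Let $N_s$ be the set of $\omega\in M$ with $\C^j(\omega)\in p^{kj}M^{\sigma^j}$ for all $j\le s$, and define $N_s^\sigma\subset M^\sigma$ likewise. By \eqref{weak}, $\C(M)$ is finitely generated modulo any power of $p$. So $M/N_s$, which is the image of $M$ in $\bigoplus_{j\le s}M^{\sigma^j}/p^{kj}$, has finite length. Its base change is $M^\sigma/N_s^\sigma$.

The map $\phi=p^{-k}\C$ induces injections $N_{s+1}/N_{s+2}\to N_s^\sigma/N_{s+1}^\sigma$. Thus the length of $N_s/N_{s+1}$ does not increase with $s$, and it is constant for $s\ge r$, say. In this range the injections are bijections. It follows that
\[
N_r^\sigma=\phi(N_{r+1})+N_s^\sigma\qquad\text{for all }s\ge r.
\]
The module $\phi(N_{r+1})$ is finitely generated modulo $p^{kr+1}M^\sigma\subset pN_r^\sigma$. By Nakayama's lemma, the number of generators of $N_r^\sigma/N_s^\sigma$ is bounded independently of $s$. The same then holds for $M^\sigma/N^\sigma_s$ and for $M/N_s$.

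Consequently the chain $pM+N_s$ becomes constant, and one finite subset of $M$ generates every $M/N_s$. These modules have finite length and $R$ is complete, so this subset generates $\varprojlim M/N_s$. Finally, $M/\fil_kM$ is a submodule of this limit.

(ii) Let $c:\cO_f\to\Z_p[[t]]$ be the map which expands in powers of $t$ and takes the coefficient of $x^0$. We use the same letter for the twists of $f$. The map $c$ is $R$-linear and $c\circ\C=c$. So $c$ vanishes on $\fil_kM$, and it suffices to find independent elements in $c(M)$.

Put $F=c(1/f)=(1-4t^2)^{-1/2}$, $w=F^2$ and $\theta=t\,d/dt$. The operator $\theta$ commutes with $c$, and it preserves the $\Z$-span of the functions $(m-1)!/f^m\in M$. Since $(\theta+j)F^j=jF^{j+2}$, we find
\[
1\cdot3\cdots(2m-1)\,Fw^m=(\theta+2m-1)\cdots(\theta+3)(\theta+1)F\in c(M).
\]
The integer on the left has $p$-adic order at most $2m$. Hence for every entire function $\mathcal E\in\Z_p[[X]]$, some multiple $p^eF\mathcal E(w)$ lies in $c(M)$. We apply this to the powers of $\mathcal E=\sum_{m\ge0}p^{m^2}X^m$.

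Suppose that $\sum_{j=0}^Jr_j\mathcal E(w)^j=0$ with $r_j\in R$ and $r_J\ne0$. The left-hand side is analytic on the closed unit disc minus $\{\pm1/2\}$, which is a connected rigid space. So it vanishes at $t=1/2+p^{2N}$ for all $N\ge1$. At this point $\ord_pw=-2N$, and therefore $\ord_p\mathcal E(w)=-N^2$. Since $r_J$ is a non-zero analytic function near $1/2$, its value has order $O(N)$ for large $N$. The term with $j=J$ then has smaller order than all other terms, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}
The following examples mark the limits of the results above.

\smallskip
{\bf A linear polynomial}. Let $R=\Z_p$, $f=1-ax$ with $a\in\Z_p^\times$, and $M=\hat\Omega_f([0,1))$. By Theorem \ref{all-levels}, $M$ splits at all levels. The functions $\theta_1^r(1/f)=\sum_NN^ra^Nx^N$ with $r<k$ form an extended basis of $M(k)$, and those with $r\ge k$ lie in $\fil_kM$. For odd $p$ and $a=1+p$ we have
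\[
\C(1/f)=\sum_{r\ge0}\frac{\lambda^r}{r!}\theta_1^r(1/f),\qquad\lambda=(p-1)\log a .
\]
The coefficient with $r=p$ has order $p-1$. So $\C(M)\not\subset M(p)+p^pM$. For $k=p$ and $\bu=1$, the error in the first congruence of Corollary \ref{congruences} is $a^{p^{s-1}}\sum_{r\ge p}(\lambda p^{s-1})^r/r!$. Its order is exactly $ps-1=p(s-1)+[p]$, so the exponent there cannot be raised to $ks$.

For $p=2$ and $a=-1$ we have $\C(1/f)=\sum_Nx^N$. This series is not in the $2$-adic completion of $\bigcup_kM(k)$, since $(-1)^N$ is not a restricted power series in $N$. This is the reason for the larger completion in Section \ref{sec:crystals}.

\smallskip
{\bf The hypercubic family}. Let $p$ be odd, and let $M$ be the completely symmetric Calabi--Yau crystal of $f=1-t(x_1+1/x_1)(x_2+1/x_2)$. By \cite[\S\S7--8]{BV3},
\[
hw^{(1)}\equiv\sum_{j=0}^{(p-1)/2}\binom{2j}{j}^2t^{2j},\qquad hw^{(2)}\equiv(1-16t^2)^{p-1}\pmod p .
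\]
The first polynomial has degree $p-1$ and does not vanish at $t=\pm1/4$. So over the completion of $\Z_p[t,1/(1-16t^2)]$, Theorem \ref{main} shows that $M$ splits at level $2$ but not at level $1$. In other words, the splitting at level $2$ extends over the supersingular discs, which Theorem \ref{old} excludes. This also shows that Theorem \ref{all-levels}(i) does not extend to all Dwork crystals.

\smallskip
{\bf Quadric cones}. Let $n\ge2$, $p>n+1$ and $R=\Z_p$. Take $f=Q(1,x_1,\ldots,x_n)$, where
\[
Q=(n+1)(X_0^2+\cdots+X_n^2)-(X_0+\cdots+X_n)^2 .
\]
Then $\Delta$ is twice the standard simplex. Modulo $p$ the form $Q$ has rank $n$, and its restriction to any proper subset of the variables is non-degenerate. A face $\tau'$ of dimension $e$ has
\[
\Ehr_{\tau'}=\tfrac12\big((1-\sqrt t)^{-e-1}+(1+\sqrt t)^{-e-1}\big).
\]
Let $\tau$ be a face of dimension $d$ and $Y\subset\mathbb P^d$ its quadric. Put $\varepsilon_d=1$ for odd $d$ and $\varepsilon_d=0$ for even $d$. Applying \eqref{slopes} on each torus orbit of $\mathbb P^d$ and summing, we get
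\[
\sum_{\tau'\subset\tau}(t-1)^{\dim\tau'+1}\delta_{\tau'}=t\,[Y]-(t+\cdots+t^d)-\varepsilon_dt^{(d+1)/2}.
\]
The right-hand side vanishes when $Y$ is smooth. So $\delta_\tau=0$ for all proper faces. For $\tau=\Delta$ the quadric is a cone over a smooth quadric $Y'\subset\mathbb P^{n-1}$, and $[Y]=1+t[Y']$. This gives
\[
(t-1)^{n+1}\delta_\Delta=(-1)^nt^{\lfloor n/2\rfloor+1}.
\]
By Lemma \ref{polygon}, the crystal $\hat\Omega_f$ splits at level $k$ exactly when $k\le n/2$. Hence the bound in Theorem \ref{all-levels}(ii) is sharp.

\begin{thebibliography}{99}
\bibitem{AS} A. Adolphson, S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989), 367--406.
\bibitem{BV1} F. Beukers, M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021), arXiv:1903.11155.
\bibitem{BV3} F. Beukers, M. Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts towards supercongruences}, Int. Math. Res. Not. (2023), arXiv:2105.14841.
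\bibitem{BVi} F. Beukers, M. Vlasenko, \emph{On $p$-integrality of instanton numbers}, arXiv:2109.10427.
\bibitem{BVz} F. Beukers, M. Vlasenko, \emph{Frobenius structure and $p$-adic zeta values}, arXiv:2302.09603.
\bibitem{DK} V. Danilov, A. Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR Izv. 29 (1987), 279--298.
\bibitem{Dwork} B. Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES 12 (1962), 5--68.
\bibitem{Fu} Y. Fu, \emph{$p$-adic rigidity and supercongruences at rank two attractors}, arXiv:2609.36045.
\bibitem{Katz} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.
\bibitem{Mac} I. G. Macdonald, \emph{Polynomials associated with finite cell-complexes}, J. London Math. Soc. (2) 4 (1971), 181--192.
\bibitem{Mazur} B. Mazur, \emph{Frobenius and the Hodge filtration (estimates)}, Ann. of Math. 98 (1973), 58--95.
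\bibitem{MP} M. Musta\c{t}\u{a}, M. Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. 262 (2019).
\bibitem{MW} M. Musta\c{t}\u{a}, J. Witaszek, \emph{Higher singularities for hypersurfaces}, arXiv:2605.19783.
\bibitem{PM} S. Pineda Montoya, \emph{Quadratic supercongruences for total-degree truncations of factorial-ratio series}, arXiv:2612.14385.
\bibitem{Wan} D. Wan, \emph{Variation of $p$-adic Newton polygons for $L$-functions of exponential sums}, Asian J. Math. 8 (2004), 427--472.
\end{thebibliography}

\end{document}
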